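\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}

\newcommand{\Prob}[1]{\mathbb{P}\left(\,#1\,\right)}
\newcommand{\E}[1]{\mathbb{E}\left[\,#1\,\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\Thr}{\textsc{threshold}-$v$}
\newcommand{\Top}{\textsc{top}-$k$}

\title{A Short Proof of the Instance-Optimal Lower Bounds\\ in the Noisy Value Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Addad, Mallmann-Trenn and Mathieu [SODA'20] asked whether knowing the input up to a permutation helps an algorithm select the best of $n$ elements from noisy reports of their values. Their main result is a lower bound for every instance with $O(n^{1-\eps})$ distinct values. It is $\Omega(n\log k)$ for finding the $k\le n/2$ elements above a threshold (\Thr), with a refinement that accounts for ties for finding the $k$ largest elements (\Top).

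We give a short proof of both bounds. It uses one random arrangement of the input, two symmetry arguments and linearity of expectation. It needs no auxiliary query model and no concentration inequality.

The proof applies to any number of distinct values. As a result, it also establishes the lower bound in the entropy conjecture of the same authors.
\end{abstract}

\section{Introduction}

A program committee has to pick the best of $n$ submissions, and every review it requests is unreliable with constant probability. Feige, Raghavan, Peleg and Upfal~\cite{FRPU94} showed that selection problems of this kind take $\Theta(n\log k)$ queries in the worst case, where $k\le n/2$ is the number of elements sought. An experienced committee, however, may know in advance how many submissions deserve each grade.

Cohen-Addad, Mallmann-Trenn and Mathieu~\cite{CMM20} showed that this knowledge does not help as long as the number of distinct grades is $O(n^{1-\eps})$. The heart of their paper is a lower bound that holds for \emph{each} such instance, against algorithms tailored to that instance. It is proved once for \Thr\ and again, in a more delicate form, for \Top\ \cite[Theorems 2.10 and 3.4]{CMM20}. This lower bound is the subject of the present paper.

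\paragraph{Our results.}
We prove a single inequality, Theorem~\ref{thm:main}, and read off the following from it.
\begin{itemize}
\item \textbf{Instance-Optimal Bound for \Thr:} If $k$ elements reach the threshold and there are $O(n^{1-\eps})$ distinct values, then $\Omega(n+n\log\min\{k,n-k\})$ queries are needed (Theorem~\ref{thm:threshold}).

\item \textbf{Instance-Optimal Bound for \Top:} Suppose that $\lambda$ elements exceed the $k$th largest value and $\kappa$ elements equal it, and put $s=\lambda+\kappa-k$. With $O(n^{1-\eps})$ distinct values, $\Omega\big(n\log(\lambda+\frac{\kappa}{s+1})\big)$ queries are needed (Theorem~\ref{thm:topk}). The hypotheses $k\le n/2$ and $\kappa\le n^{\eps/3}$ of~\cite{CMM20} are relaxed to $\lambda+\kappa\le 3n/4$.

\item \textbf{The Entropy Bound:} On an arbitrary instance whose values have multiplicities $n_1,n_2,\dots$, \Thr\ needs $\Omega\big(\sum_i n_i\log\min\{n_i,k,n-k\}\big)$ queries (Theorem~\ref{thm:threshold}). This is the lower bound of \cite[Conjecture 3.3]{CMM20}.
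\end{itemize}
We do not revisit the algorithms, the round complexity bounds or the \textsc{rank}-$k$ results of~\cite{CMM20}, and we do not address the algorithmic half of the conjecture.

\paragraph{Technical Contributions.}
The obstacle is that the algorithm can count. If one large element poses as a value $z$, then $z$ appears once too often, and the algorithm knows where to search. The proof in~\cite{CMM20} deals with this in a model with three phases. Every element is first queried a fixed number of times. One shows that each bucket of equal values probably attracts an impostor, and reveals all impostors but one per bucket. Finally, one bounds the number of impostors that exact queries can find, with separate estimates for heavily and lightly searched buckets. For \Top\ the argument is repeated, with an additional Chernoff bound and a birthday estimate.

We build the buckets into the input instead. The positions are divided into \emph{rows}. Half of each row consists of \emph{hosts}, which share a small value $z$. The other half consists of random \emph{guests}, and every lie told in the row is $z$. The number of guests in a row is fixed in advance, so there is no surplus to detect. Two observations then suffice.
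\begin{enumerate}
\item Whatever the algorithm does, it catches the guests in uniformly random order. To catch the large ones, it must therefore catch \emph{all} the guests in most rows.
\item Among $m$ guests, one is likely to lie about $\log_3 m$ times in succession. Until then it is interchangeable with the $m$ hosts, so catching all the guests of a row costs $\Omega(m\log m)$ queries.
\end{enumerate}

\subsection{Previous Work}

The closest work is~\cite{CMM20}. From it we take the idea of hiding large elements in buckets of equal small values, with other elements as decoys. The idea that an element with unlucky initial answers must be searched for among many lookalikes goes back to the two-phase argument of~\cite{FRPU94}.

For Boolean inputs, the phase method was sharpened by Wang, Ghaddar, Zhu and Wang~\cite{WGZW24}, and simplified and generalized by Gu, Li and Xu~\cite{GLX25,GLX26}. Marcussen, Mossel and Sandon~\cite{MMS26} study the recovery of Boolean assignments under one-sided noise, which is the kind of noise seen inside one of our rows. With only two values, the problem of concealing \emph{which} value is being imitated does not arise.

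In the bandit literature, Simchowitz, Jamieson and Recht~\cite{SJR17} and Chen, Li and Qiao~\cite{CLQ17} proved lower bounds over the permutations of a fixed instance. They compare the real run with a simulated run that agrees with it until some arm has been sampled often. Lemma~\ref{lem:row} uses an elementary version of this device. Lemma~\ref{lem:order} is an instance of the principle of deferred decisions. What we add is the arrangement into rows and the way it combines these two arguments. No earlier result is used in our proofs.

\subsection{Preliminaries}

\subsection*{Notation and Definition of the Model}

An \emph{instance} is a multiset $V$ of $n$ values, which we view as $n$ distinguishable \emph{elements}. An \emph{input} is an arrangement of these elements on the positions $1,\dots,n$. Algorithms may be randomized and fully adaptive. They query positions and output a set of positions. In \Thr, the output must hold exactly the elements of value at least $v$. In \Top, it must hold $k$ elements, none smaller than an element left out.

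\begin{definition}[\cite{CMM20}]
In the \emph{noisy value model}, each query draws an independent coin, which shows \emph{truth} with probability $2/3$ and \emph{lie} otherwise. On truth, the answer is the value at the queried position. On lie, an adversary picks the answer, and it is free to pick the true value.
\end{definition}

\subsection*{Instance-Optimality}

Let $T(A,V)$ be the supremum, over arrangements of $V$ and adversaries, of the expected number of queries made by $A$. Let $\mathcal A$ be the class of algorithms that are correct with probability at least $2/3$ on every input and against every adversary. Following~\cite{FLN03,CMM20}, the \emph{instance-optimal query complexity} of $V$ is $\inf_{A\in\mathcal A}T(A,V)$. The algorithm in this infimum may depend on $V$.

The following standard bound (compare \cite[Lemma 1.6]{CMM20}) lets us ignore additive errors of order $n$.

\begin{lemma}\label{lem:linear}
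Let $A\in\mathcal A$. For \Thr, $T(A,V)\ge n/3$. For \Top, $T(A,V)$ is at least one third of the number of elements strictly below the $k$th largest value.
\end{lemma}

\begin{proof}
Let all answers be true, and fix an arrangement and a position $p$. For \Thr, move the value at $p$ across the threshold. For \Top, let $p$ hold a value below the $k$th largest, and raise it above all the others. Then $p$ is in every correct output for one of the two inputs and in none for the other, so the probabilities that $A$ outputs $p$ differ by at least $1/3$. The two runs agree until $p$ is queried. Hence $p$ is queried with probability at least $1/3$. Now sum over $p$.
\end{proof}

\subsection*{Organization of the Paper}

Section~\ref{sec:main} states and proves the general inequality. Section~\ref{sec:instance} specializes it to \Thr\ and \Top.

\section{A Lower Bound for Every Instance}\label{sec:main}

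Both problems ask the algorithm to avoid some elements while collecting nearly all of some others. This is the only property we use.

\begin{notation}
Some of the values in $V$ are declared \emph{low}, and so are the elements that carry them. Among the remaining elements, $h$ are declared \emph{high}. Given an integer $0\le s<h$, an output is \emph{good} if it contains no low element and omits at most $s$ high elements. We put $K=h/(s+1)\ge1$.
\end{notation}

\begin{theorem}\label{thm:main}{\bf (Lower Bound for Selection)}
Consider the noisy value model, and let $n_1,n_2,\dots$ be the multiplicities of the low values of $V$. Suppose that, on every arrangement of $V$ and against every adversary, the output of $A$ is good with probability at least $2/3$. Then
\[
T(A,V)\ \ge\ \frac1{90}\sum_i n_i\log_3\min\{n_i,K\}\ -\ \frac n2 .
\]
\end{theorem}

\subsection{Lower Bound (value model) - Proof of Theorem~\ref{thm:main}}

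\paragraph{The input.}
For the $i$th low value, let
\[
q_i=\left\lfloor \tfrac12\log_3\min\{n_i,K\}\right\rfloor
\qquad\text{and}\qquad m_i=3^{q_i},
\qquad\text{so that}\qquad m_i^2\le\min\{n_i,K\}.
\]
If $q_i\ge1$, set aside $\lfloor n_i/(2m_i)\rfloor$ disjoint groups of $m_i$ elements with this value. Since $n_i\ge m_i^2\ge 2m_i$, these groups contain between $n_i/4$ and $n_i/2$ elements in total. The elements in groups are the \emph{hosts}. All other elements, including all high ones, are the \emph{guests}.

To each group, of size $m$ say, assign its own fixed set of $2m$ positions, called a \emph{row}. There is room for the rows because at most $n/2$ elements are hosts. The input is drawn uniformly from the arrangements in which every host lies in the row of its group. Such a row thus holds its $m$ hosts and $m$ guests.

\paragraph{The adversary.}
Every lie at a position in a row is the common value of the hosts of that row. Every lie at a position outside the rows is one fixed value. In particular, a lie depends only on the position queried.

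We draw all coins in advance, as $n$ infinite sequences. They are i.i.d.\ and independent of the input, so we may attach the sequences either to the positions or to the elements without changing the law of the run. We may assume that $A$ halts almost surely, since otherwise $T(A,V)=\infty$. After its last query, $A$ \emph{names} the positions of its output one at a time.

A guest is \emph{caught} at the first step at which a query to it draws truth or its position is named. Let $U$ be the number of guests that are never caught if the output is good, and let $U=0$ otherwise.

\begin{lemma}\label{lem:order}
$\E{U}\le n/K$.
\end{lemma}

\begin{proof}
Attach the coins to the positions. Condition on the coins, the random bits of $A$ and the positions of the hosts. The $N\le n$ guests are then arranged uniformly on the remaining positions. List the guests in the order in which they are caught, followed by the uncaught ones in order of position.

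This list determines the arrangement. Indeed, we can replay the run: the answers of a guest do not depend on its identity until it is caught, and at that step the list tells us who it is. The end of the list then places the uncaught guests. So the $N!$ arrangements give $N!$ different lists, and the list is uniformly random.

The $h$ high guests cut the rest of the list into $h+1$ gaps, each of expected size $\frac{N-h}{h+1}\le\frac{n-h}{h}$. If the output is good, the uncaught guests form a suffix of the list with at most $s$ high elements. Such a suffix is covered by the last $s$ high elements and the last $s+1$ gaps. Hence
\[
\E{U}\ \le\ s+(s+1)\,\frac{n-h}{h}\ =\ \frac nK-1 .\qedhere
\]
\end{proof}

Call a row \emph{cleared} if the output is good and all the guests in the row are caught.

\begin{lemma}\label{lem:row}
Consider a row with $m=3^q$ hosts. The probability that it is cleared and that its hosts receive fewer than $mq/3$ queries in total is at most $2/5$.
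\end{lemma}

\begin{proof}
Attach the coins to the elements, and let $z$ be the value of the hosts of the row. Call a guest \emph{stubborn} if its first $q-1$ coins all show lie, which has probability $3/m$. The row contains no stubborn guest with probability $(1-3/m)^m\le e^{-3}$. Otherwise, let $g$ be its first stubborn guest in some fixed order of the elements.

Condition on the coins, the random bits of $A$ and the set of guests in the row, which determine $g$. Condition also on the positions of all elements other than $g$ and the $m$ hosts of the row. A set $P$ of $m+1$ positions remains, and the position of $g$ is uniform in $P$.

Say that $A$ \emph{probes} a position when it queries it for the $q$th time or names it, whichever comes first. Consider the \emph{reference run}, in which every query to $P$ is answered by $z$ and the other positions behave as before. This run does not depend on where $g$ is. The hosts always answer $z$, and $g$ answers $z$ to its first $q-1$ queries. So the real run agrees with the reference run up to and including the step, if any, at which $A$ probes the position of $g$.

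Let $P_0$ consist of the first $m/3$ positions of $P$ probed in the reference run, or of all those probed if there are fewer. Then $g$ lies in $P_0$ with probability at most $1/3$. Suppose that it does not, and that the row is cleared. Then $g$ is caught, and being stubborn it must have been probed. Therefore $m/3$ hosts of the row were probed before it. A good output names no host, so each of these received at least $q$ queries.

The event in the lemma thus has probability at most $e^{-3}+1/3<2/5$.
\end{proof}

\paragraph{Wrapping-up.}
Give a row $R$ with $m=3^q$ hosts the weight $w_R=mq\le m^2\le K$. Let $u_R$ be the probability that the output is good but some guest in $R$ is not caught. Then $R$ is cleared with probability at least $2/3-u_R$, and $\sum_R u_R\le\E{U}\le n/K$ by Lemma~\ref{lem:order}. Counting only the queries to hosts, Lemma~\ref{lem:row} gives
\[
T(A,V)\ \ge\ \sum_R\frac{w_R}{3}\left(\frac23-u_R-\frac25\right)\ \ge\ \frac4{45}\sum_R w_R-\frac n3 .
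\]
Finally, by the choice of the groups,
\[
\sum_R w_R\ \ge\ \sum_i\frac{n_iq_i}{4}\ \ge\ \frac18\sum_i n_i\log_3\min\{n_i,K\}-\frac n4 .
\]
Since $\frac1{45}+\frac13<\frac12$, the theorem follows.\qed

\section{On Instance Optimality}\label{sec:instance}

When there are few distinct values, the sum in Theorem~\ref{thm:main} simplifies. Suppose that $V$ has $O(n^{1-\eps})$ distinct values, for a constant $0<\eps\le1$. Those of multiplicity less than $n^{\eps/2}$ account for only $O(n^{1-\eps/2})=o(n)$ elements. Every other value satisfies $\min\{n_i,x\}\ge x^{\eps/2}$ for $1\le x\le n$. Hence, for any set of values carried by at least $n/4$ elements in total,
\begin{equation}\label{eq:few}
\sum_i n_i\log\min\{n_i,x\}\ \ge\ \left(\frac n4-o(n)\right)\frac\eps2\,\log x\qquad(1\le x\le n).
\end{equation}

\subsection{The \textsc{Threshold}-$v$ Problem}

\begin{theorem}\label{thm:threshold}{\bf (Instance-optimal Lower Bound for \Thr)}
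Let $V$ be any instance, with multiplicities $n_1,\dots,n_\ell$ and with $k$ elements of value at least $v$. Every $A\in\mathcal A$ satisfies
\[
T(A,V)=\Omega\Big(n+\sum_{i=1}^{\ell} n_i\log\min\{n_i,k,n-k\}\Big),
\]
where $\log0$ is read as $0$. If $\ell=O(n^{1-\eps})$ for a constant $\eps>0$, then
\[
T(A,V)=\Omega\big(n+n\log\min\{k,n-k\}\big).
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:linear} gives $T(A,V)\ge n/3$, which settles $k\in\{0,n\}$. Otherwise, apply Theorem~\ref{thm:main} twice with $s=0$. First declare the elements below $v$ low and the others high, so that $K=k$. Then exchange the two roles and complement the output of $A$, so that $K=n-k$. Adding the two inequalities yields
\[
2\,T(A,V)\ \ge\ \frac1{90}\sum_{i=1}^{\ell}n_i\log_3\min\{n_i,k,n-k\}-n .
\]
Together with $T(A,V)\ge n/3$, this is the first claim. The second follows from~\eqref{eq:few}.
\end{proof}

\subsection{The \textsc{Top}-$k$ Problem}

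\begin{notation}
Let $v_k$ be the $k$th largest value in $V$, counted with multiplicity. Let $\lambda$ and $\kappa$ be the numbers of elements above $v_k$ and equal to $v_k$. Put $s=\lambda+\kappa-k$ and $\Lambda=\lambda+\frac{\kappa}{s+1}$. Since $\lambda<k\le\lambda+\kappa$, we have $0\le s<\kappa$ and $1\le\Lambda\le n$.
\end{notation}

\begin{theorem}\label{thm:topk}{\bf (Instance-optimal Lower Bound for \Top)}
Let $V$ be any instance with $\lambda+\kappa\le3n/4$, and let $n_1,n_2,\dots$ be the multiplicities of the values below $v_k$. Every $A\in\mathcal A$ satisfies
\[
T(A,V)=\Omega\Big(n+\sum_i n_i\log\min\{n_i,\Lambda\}\Big).
\]
If $V$ has $O(n^{1-\eps})$ distinct values for a constant $\eps>0$, then
\[
T(A,V)=\Omega\left(n+n\log\left(\lambda+\frac{\kappa}{s+1}\right)\right).
\]
\end{theorem}

The hypotheses $k\le n/2$ and $\kappa\le n^{\eps/3}$ of~\cite{CMM20} imply $\lambda+\kappa\le3n/4$ for $n\ge8$, so this contains their Theorem~3.4.\footnote{The condition $k\le n/2$ is imposed on \Top\ in \cite[Section 2.3]{CMM20}. Some condition of this kind is necessary: for $k=n-1$ the task is to find a minimum, which takes $O(n)$ queries even when $\lambda=n-2$.}

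\begin{proof}
Declare the values below $v_k$ low. At least $n/4$ elements are low, so $T(A,V)\ge n/12$ by Lemma~\ref{lem:linear}.

A correct output contains no low element. It omits exactly $s$ of the $\lambda+\kappa$ elements of value at least $v_k$, so Theorem~\ref{thm:main} applies with $K=\frac{\lambda+\kappa}{s+1}$. It omits none of the $\lambda$ elements above $v_k$, so if $\lambda\ge1$ the theorem also applies with $K=\lambda$. One of these choices has $K\ge\Lambda/2$, and therefore
\[
T(A,V)\ \ge\ \frac1{90}\sum_i n_i\log_3\min\{n_i,\Lambda\}-n .
\]
Together with $T(A,V)\ge n/12$, this is the first claim. The second follows from~\eqref{eq:few}.
\end{proof}

\begin{remark}
Correctness on inputs that are not arrangements of $V$ is used only in Lemma~\ref{lem:linear}, to obtain the linear term. Also, as observed in~\cite{CMM20}, bounds for \Top\ carry over to noisy comparisons. The most frequent of nine answers is the true value with probability more than $0.85$, and $0.85^2>2/3$, so eighteen value queries simulate one noisy comparison.
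\end{remark}

\end{document}
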